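\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\ttau}{\widetilde{\tau}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Wavenumber resonances via a Dirac form]{Wavenumber resonances for the Rayleigh system\\ via a Dirac form}
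\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cartwright property, stated by de Hoop and Iantchenko, of the entire functions that govern the wavenumber resonances of an elastic half space with a heterogeneous slab. An explicit substitution turns the Rayleigh system into a Dirac system, and the property follows from Gr\"onwall's inequality. The exponential types in the original statement are upper bounds for every medium, but as equalities they are false in general. We determine the exact types for generic media. We then deduce the counting law for the resonances and a logarithmic forbidden domain.
\end{abstract}

\maketitle

\section{Introduction}

In one dimension, the resonances of a compactly supported perturbation are typically the zeros of an entire function. If this function lies in a Cartwright class, its exponential type gives the density of the resonances.

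In seismology the corresponding objects are the leaky modes, or wavenumber resonances, of the Rayleigh system. The frequency is fixed and the spectral parameter is the horizontal wavenumber $\xi$. The Lam\'e parameters vary in a slab of thickness $H$ under a free surface and are constant below it. The resonances are the zeros of the Rayleigh determinant, which lives on a four-sheeted Riemann surface. The product $F$ of its four branches is entire.

De Hoop and Iantchenko \cite{dHI} decomposed the boundary matrix into entire functions $\gamma_1,\dots,\gamma_8$ and the Rayleigh determinant into entire functions $d_1,\dots,d_4$. They also introduced the mode conversion numerators $\cP$ and $\cS$. Their main theorem \cite[Section~7.4]{dHI} states that these are Cartwright functions of $z=\ii\xi$, of type $2H$ for $\gamma_j$, type $4H$ for $d_j,\cP,\cS$, and type $8H$ for $F$.

We prove this theorem for every medium, with the types read as upper bounds (Theorem~\ref{th-Cart}). In \cite{dHI} the types are asserted to be exact, and in that form the theorem is false. The type of $\cP$ and $\cS$ never exceeds $2H$, and there are slabs, heterogeneous down to depth $H$, for which $F$ has type at most $4H$ (Remark~\ref{r-counter}). We prove that the types $2H$, $4H$, $8H$ of $\gamma_j$, $d_j$, $F$ are exact for generic media, and that $\cP$ and $\cS$ then have type $2H$ (Theorem~\ref{th-exact}).

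The three results of \cite{dHI} on the zeros $\xi_n\neq0$ of $F$ take the following form. First, for every medium,
\begin{equation}\label{sum}
   \sum_n \frac{|\Re\xi_n|}{|\xi_n|^2}<\infty .
\end{equation}
(In \cite{dHI} the numerator $|\Im z_n|=|\Re\xi_n|$ is printed as $|\Im\xi_n|$.) Second, the number of zeros with modulus at most $r$ is
\begin{equation}\label{Weyl}
   \cN(r,F)=\frac{2\rho(F)}{\pi}\,r+o(r),\qquad 0\le\rho(F)\le 8H ,
\end{equation}
where $\rho(F)$ is the type of $F$. For generic media this gives $\cN(r,F)\sim16Hr/\pi$. Third, if the Lam\'e parameters are $C^N$ with $N\ge5$, then all but finitely many zeros satisfy
\begin{equation}\label{forb}
   |\Re\xi_n|>\frac{N-5}{2H}\,\log|\xi_n| .
\end{equation}
For $N\ge9$ this implies the forbidden domain of \cite{dHI}, which has the constant $7/(4H)$ and an unspecified $N$.

We turn to earlier work. The proof in \cite{dHI} passes to a matrix Schr\"odinger equation by the Pekeris--Markushevich transform. It then uses the Green's function of an unbounded background potential, a Volterra series, the Weyl matrix asymptotics of \cite{dHI-inv}, and expansions on each sheet. Sottile \cite{Sottile} objected to the treatment of the unphysical sheets in \cite{dHI}. Using the same transform, he proved that $F$ is in a Cartwright class, estimated its type, and obtained a forbidden domain. We use none of these tools. Our proof of the Cartwright bounds consists of one substitution (Lemma~\ref{l-Dirac}) and one differential inequality (Lemma~\ref{l-Gron}), and it treats all sheets at once.

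First-order forms of the Rayleigh system are classical \cite{GB}, but in the usual displacement--traction variables the coefficients are quadratic in $\xi$. Our substitution is a variant of a device from unique continuation, where the Lam\'e system is made principally diagonal by adjoining the divergence as an unknown \cite{AITY,INY}. For scalar Schr\"odinger operators the counting law is due to Zworski \cite{Zworski}; see also \cite{Froese,Korotyaev}. For matrix potentials Nedelec \cite{Nedelec} obtained an upper bound for the density, and computed the density under extra hypotheses. One of these is a sign condition, used much as in our Lemma~\ref{l-example}. The idea of passing from one example to generic coefficients by analyticity is due to Christiansen \cite{Chr} and Christiansen and Hislop \cite{CH}.

\section{Rayleigh system}

We fix $\omega>0$, $H>0$ and constants $\lambda_0,\mu_0$. As in \cite{dHI}, the density is $1$, and a \emph{medium} is a pair of real functions $\lambda,\mu\in C^3((-\infty,0])$ with
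\[
   \mu>0,\qquad 2\mu+3\lambda>0,\qquad
   (\lambda,\mu)=(\lambda_0,\mu_0)\ \text{ for } Z\le -H .
\]
The media form a convex set $\cM$, which we give the $C^3$ topology. We put
\[
   \sigma=\lambda+2\mu,\qquad
   \alpha=\frac12\Big(\frac1\mu+\frac1\sigma\Big),\qquad
   \beta=\frac12\Big(\frac1\mu-\frac1\sigma\Big).
\]
Then $\sigma>\mu$ and $\beta>0$. We write $\sigma_0,\beta_0$ for the values below the slab.

A displacement $\psi=(u,v)$ has the tractions
\[
   a=\sigma v'+\xi\lambda u,\qquad b=\mu(u'-\xi v),
\]
where primes denote derivatives in $Z$. The Rayleigh system, in the real form used in \cite{dHI}, is
\begin{equation}\label{Ray}
   b'=\xi\lambda v'+(\xi^2\sigma-\omega^2)u,\qquad
   a'=-\xi\mu u'+(\xi^2\mu-\omega^2)v .
\end{equation}

\subsection*{Jost solutions and the Riemann surface}

Let $\cR$ be the surface of triples $(\xi,p,s)\in\C^3$ with
\[
   p^2=\xi^2-\omega^2/\sigma_0,\qquad s^2=\xi^2-\omega^2/\mu_0 .
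\]
The quasimomenta are $q_P=\ii p$ and $q_S=\ii s$. The four branch points are distinct, so a small loop around one of them changes the sign of just one of $p,s$. Hence $\cR$ is connected.

The Jost solutions $\psi_P(p)$ and $\psi_S(s)$ are the solutions of \eqref{Ray} that equal the plane waves
\begin{equation}\label{plane}
   (-\xi,\,p)\,e^{pZ}\qquad\text{and}\qquad (s,\,-\xi)\,e^{sZ}
\end{equation}
for $Z\le-H$. We suppress $\xi$ in the notation. Let $\tau_P(p)$ and $\tau_S(s)$ be their traction vectors $(a,b)^\tr$ at $Z=0$, and let $[x,y]$ denote the determinant with columns $x,y\in\C^2$. The boundary matrix and the Rayleigh determinant are
\[
   \mathscr B=\diag(\ii,1)\,\big(\tau_P(p)\ \ \tau_S(s)\big),\qquad
   \Delta=\det\mathscr B=\ii D(p,s),
\]
where $D(p,s)=[\tau_P(p),\tau_S(s)]$. The wavenumber resonances, bound states included, are the zeros of $\Delta$ on $\cR$. Their projections to the $\xi$-plane are the zeros of the product of the four branches of $\Delta$,
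\[
   F(\xi)=D(p,s)\,D(p,-s)\,D(-p,s)\,D(-p,-s).
\]

\subsection*{Dirac form}

With the rotation $\zeta=u'+\xi v$ and the divergence $\theta=v'+\xi u$, we set
\[
   U=\mu\zeta+\mu'u,\qquad V=\sigma\theta+\mu'v,
\]
\[
   Y=(y_1,y_2,y_3,y_4)^\tr=(u-v,\ U+V,\ u+v,\ U-V)^\tr .
\]

\begin{lemma}[Dirac form]\label{l-Dirac}
If $(u,v)$ solves \eqref{Ray}, then
\begin{equation}\label{Dirac}
   Y'=(\xi J+B)Y,\qquad
   J=\begin{pmatrix} I_2&0\\0&-I_2\end{pmatrix},\qquad
   B=\begin{pmatrix} B_1&B_2\\B_2&B_1\end{pmatrix},
\end{equation}
where the blocks
\[
   B_1=\begin{pmatrix}-\alpha\mu'&\beta\\-\beta(\mu')^2&\alpha\mu'\end{pmatrix},\qquad
   B_2=\begin{pmatrix}-\beta\mu'&\alpha\\ \mu''-\omega^2-\alpha(\mu')^2&\beta\mu'\end{pmatrix}
\]
do not depend on $\xi$. The tractions are given by
\begin{equation}\label{tract}
   b-a=y_4+(2\mu\xi-\mu')y_1,\qquad b+a=y_2-(2\mu\xi+\mu')y_3 .
\end{equation}
\end{lemma}

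\begin{proof}
We have $U=b+2\mu\xi v+\mu'u$ and $V=a+2\mu\xi u+\mu'v$, which gives \eqref{tract}. Differentiating these expressions and using \eqref{Ray}, we get
\begin{align*}
   u'&=-\xi v+\zeta, & U'&=\xi V+(\mu''-\omega^2)u+\mu'\zeta,\\
   v'&=-\xi u+\theta, & V'&=\xi U+(\mu''-\omega^2)v+\mu'\theta .
\end{align*}
Now take sums and differences. Since $\zeta=(\alpha+\beta)(U-\mu'u)$ and $\theta=(\alpha-\beta)(V-\mu'v)$, we have
\begin{align*}
   \zeta+\theta&=\alpha(y_2-\mu'y_3)+\beta(y_4-\mu'y_1),\\
   \zeta-\theta&=\alpha(y_4-\mu'y_1)+\beta(y_2-\mu'y_3),
\end{align*}
and \eqref{Dirac} follows.
\end{proof}

Let $T(Z,Z')$ be the propagator of \eqref{Dirac}, so that $Y(Z)=T(Z,Z')Y(Z')$. It is entire in $\xi$.

\begin{lemma}\label{l-Gron}
Let $K=\exp\int_{-H}^0\|B\|\,dZ$. For all $\xi\in\C$ and $-H\le Z'\le Z\le0$,
\[
   \|T(Z,Z')\|\le K e^{(Z-Z')|\Re\xi|}.
\]
\end{lemma}

\begin{proof}
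Since $J$ is Hermitian with norm one, $(|Y|^2)'\le2(|\Re\xi|+\|B\|)\,|Y|^2$. Apply Gr\"onwall's inequality.
\end{proof}

In the new variables the plane waves \eqref{plane} are
\begin{equation}\label{Y0}
\begin{aligned}
   Y^0_P(Z,p)&=(-p-\xi,\ -\omega^2,\ p-\xi,\ \omega^2)^\tr e^{pZ},\\
   Y^0_S(Z,s)&=(s+\xi,\ -\omega^2,\ s-\xi,\ -\omega^2)^\tr e^{sZ}.
\end{aligned}
\end{equation}
For all $Z$ they solve \eqref{Dirac} with $B$ replaced by the constant matrix $B^0=B(-H)$. The vectors $\tau_P$ and $\tau_S$ are obtained by applying \eqref{tract} to $T(0,-H)Y^0_P(-H,p)$ and $T(0,-H)Y^0_S(-H,s)$.

\section{Conjugation properties of the boundary matrix}

The last description defines $\tau_P$ as an entire function of two independent variables $(\xi,p)$. Its even part in $p$, and its odd part divided by $p$, are therefore entire in $(\xi,p^2)$. The same holds for $\tau_S$. Thus there are entire functions $\gamma_j$, $d_j$ of $\xi$ such that, on $\cR$,
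\[
   \mathscr B=\begin{pmatrix}\gamma_1-q_P\gamma_3&\gamma_5-q_S\gamma_7\\
   \gamma_2-q_P\gamma_4&\gamma_6-q_S\gamma_8\end{pmatrix},\qquad
   \Delta=d_1+q_Pd_2+q_Sd_3+q_Pq_Sd_4 .
\]
Each $d_j$ is a quadratic form in $\gamma_1,\dots,\gamma_8$. The function $F$ is a polynomial in the $d_j$, $q_P^2$ and $q_S^2$, so it is entire. The entire functions $\cP=2(\gamma_1\gamma_4-\gamma_2\gamma_3)$ and $\cS=2(\gamma_5\gamma_8-\gamma_6\gamma_7)$ satisfy
\begin{equation}\label{PS}
   p\,\cP=[\tau_P(p),\tau_P(-p)],\qquad s\,\cS=[\tau_S(s),\tau_S(-s)] .
\end{equation}
These are the functions of \cite{dHI}. The identities in part (ii) below also appear there; we give a direct proof.

\begin{lemma}\label{l-conj}
\textup{(i)} The map $(\xi,p,s)\mapsto(-\xi,p,s)$ multiplies $\tau_P$ by $\diag(1,-1)$, multiplies $\tau_S$ by $\diag(-1,1)$, and preserves $D$. Hence each of $\gamma_j,d_j,\cP,\cS,F$ is even or odd.

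\textup{(ii)} We have $\cS=-\cP$ and
\begin{equation}\label{Pluecker}
   D(p,-s)\,D(-p,s)=D(p,s)\,D(-p,-s)+ps\,\cP^2 .
\end{equation}
\end{lemma}

\begin{proof}
The substitution $(\xi,u,v,a,b)\mapsto(-\xi,-u,v,a,-b)$ preserves \eqref{Ray}. By \eqref{plane}, it takes $\psi_P$ and $\psi_S$ at $\xi$ to $\psi_P$ and $-\psi_S$ at $-\xi$. This proves (i).

For two solutions of \eqref{Ray}, the derivative of $u\tilde b+v\tilde a$ is symmetric in the two solutions. So the Wronskian $u\tilde b+v\tilde a-\tilde ub-\tilde va$ is constant. Let $\Phi$ be the matrix whose columns are the vectors $(u,v,b,a)^\tr$ of $\psi_P(p)$, $\psi_P(-p)$, $\psi_S(s)$, $\psi_S(-s)$. For $Z\le-H$, and with $g=2\mu_0\xi^2-\omega^2$, the first and third columns are
\[
   (-\xi,\,p,\,-2\mu_0\xi p,\,g)^\tr e^{pZ},\qquad (s,\,-\xi,\,g,\,-2\mu_0\xi s)^\tr e^{sZ}.
\]
Evaluating the Wronskians there, we find that for all $Z$
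\[
   \Phi^\tr\Omega\Phi=-2\omega^2\diag(p\epsilon,s\epsilon),\qquad
   \Omega=\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix},\quad
   \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
For $ps\ne0$, inversion gives $\Phi\diag(\epsilon/p,\epsilon/s)\Phi^\tr=2\omega^2\Omega^{-1}$. By \eqref{PS}, the $(4,3)$ entry of this identity at $Z=0$ reads $\cP+\cS=0$. Finally, \eqref{Pluecker} is the identity $[x,y][\tilde x,\tilde y]-[x,\tilde y][\tilde x,y]=[x,\tilde x][y,\tilde y]$ for $x,\tilde x=\tau_P(\pm p)$ and $y,\tilde y=\tau_S(\pm s)$.
\end{proof}

\section{Analytic properties of the boundary matrix}

\subsection{Cartwright class}

For an even or odd entire function $f$, put
\[
   \rho(f)=\limsup_{\xi\to+\infty}\xi^{-1}\log|f(\xi)| .
\]
The function $f(-\ii z)$ is in the Cartwright class $Cart_\rho$ if it is of exponential type, $\rho(f)=\rho$, and $\int_\R(1+x^2)^{-1}\log(1+|f(\ii x)|)\,dx<\infty$.

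For $\rho\ge0$, let $\cE_\rho$ be the set of even or odd entire functions that satisfy
\[
   |f(\xi)|\le C(1+|\xi|)^m e^{\rho|\Re\xi|},\qquad \xi\in\C,
\]
for some $C$ and $m$. If $f\in\cE_\rho$ and $f\not\equiv0$, then $f(-\ii z)$ is in $Cart_{\rho(f)}$ and $\rho(f)\le\rho$. We use two classical facts about $f\in\cE_\rho$.

\begin{itemize}
\item[(A)] \emph{Cartwright--Levinson} \cite[Chapter~III]{Koosis}. If $f\not\equiv0$, its zeros $\xi_n\ne0$, counted with multiplicity, satisfy $\sum|\Re\xi_n|/|\xi_n|^2<\infty$, and $\cN(r,f)=2\rho(f)r/\pi+o(r)$.
\item[(B)] \emph{Phragm\'en--Lindel\"of and Paley--Wiener--Schwartz} \cite[Chapter~III]{Koosis}, \cite[Theorem~7.3.1]{Hor}. For $c\ge0$, we have $\rho(f)\le c$ if and only if $\int_\R f(\ii x)\widehat\phi(x)\,dx=0$ for all $\phi\in C_c^\infty(\R\setminus[-c,c])$.
\end{itemize}

\subsection{Proof of the Cartwright property}

\begin{theorem}[Cartwright property]\label{th-Cart}
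For every medium,
\[
   \gamma_1,\dots,\gamma_8\in\cE_{2H},\qquad \cS=-\cP\in\cE_{2H},\qquad
   d_1,\dots,d_4\in\cE_{4H},\qquad F\in\cE_{8H}.
\]
In particular, each of these functions that is not identically zero is a Cartwright function of $z=\ii\xi$, of type at most the indicated index.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-Gron}, \eqref{tract} and \eqref{Y0}, on all of $\cR$,
\begin{equation}\label{key}
\begin{aligned}
   |\tau_P(p)|&\le C(1+|\xi|)^2e^{H|\Re\xi|-H\Re p},\\
   |\tau_S(s)|&\le C(1+|\xi|)^2e^{H|\Re\xi|-H\Re s}.
\end{aligned}
\end{equation}
In $F$ and in \eqref{PS} the two signs of $p$ occur equally often, and so do the two signs of $s$. The terms $\Re p$ and $\Re s$ in the exponents therefore cancel. This gives the bounds for $F$ and $\cP$.

Since $(p-\xi)(p+\xi)$ is constant, the smaller of the two factors is bounded. Hence $|\Re p|\le|\Re\xi|+C$, and likewise for $s$. Now \eqref{key} gives the bounds for the $\gamma_j$, and these give the bounds for the $d_j$. Division by $p$ or $s$ is harmless throughout, because only large $|\xi|$ matters. The parity and the identity $\cS=-\cP$ are in Lemma~\ref{l-conj}.
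\end{proof}

\begin{remark}[The types are not always exact]\label{r-counter}
The theorem shows that $\cP$ and $\cS$ never have type $4H$. Next, let $\mu\equiv\mu_0$ and let $\lambda$ be arbitrary, for instance with $\lambda\ne\lambda_0$ on all of $(-H,0]$. The parameter $\lambda$ enters \eqref{Ray} and the tractions only through $\lambda\theta$, and the plane \emph{S} wave has $\theta=0$. So this wave is a solution for all $Z$, and $\tau_S$ is a polynomial in $(\xi,s)$. Thus $\gamma_5,\dots,\gamma_8$ are polynomials, and the first line of \eqref{key} gives $d_j\in\cE_{2H}$ and $F\in\cE_{4H}$. In particular, the law $\cN(r,F)\sim16Hr/\pi$ fails for these media.
\end{remark}

\subsection{Asymptotics on the real axis and exact types}

From now on $|\xi|$ is large, and $p,s$ denote the branches $\xi+O(1/\xi)$. They are odd in $\xi$, and $\xi(p-s)\to\beta_0\omega^2$. In this subsection $\xi\to+\infty$ along the real axis. We rescale the tractions at $Z=0$ by
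\[
   \ttau=\big((b-a)/\xi,\ b+a\big)^\tr=LY(0).
\]
The $2\times4$ matrix $L=O(\xi)$ is given by \eqref{tract}. For any two solutions, $[\tau_1,\tau_2]=-\frac\xi2[\ttau_1,\ttau_2]$.

Let $G(Z,Z')$ be the propagator of $x'=B_1x$, and put
\[
   E(Z)=\mu(0)\begin{pmatrix}2&0\\ \beta(0)\mu'(0)&\beta(0)\end{pmatrix}G(0,Z).
\]
Since $B_1$ is trace free, $\delta:=\det E(Z)=2\mu(0)^2\beta(0)>0$.

\begin{lemma}\label{l-limit}
As $\xi\to+\infty$, the matrix $e^{\xi Z}L\,T(0,Z)$ tends to the block row $\big(E(Z)\ \ 0\big)$, uniformly for $-H\le Z\le-H/2$.
\end{lemma}

\begin{proof}
Fix $x=(x_+,x_-)\in\C^2\times\C^2$ and let $W(t)=e^{-\xi(t-Z)}T(t,Z)x$ for $Z\le t\le0$. By Lemma~\ref{l-Gron}, $W=(W_+,W_-)$ is bounded. By \eqref{Dirac}, $W_+'=B_1W_++B_2W_-$ and
\[
   W_-(t)=e^{-2\xi(t-Z)}x_-+\int_Z^te^{-2\xi(t-t')}(B_2W_++B_1W_-)(t')\,dt' .
\]
Hence $W_-(t)=O(e^{-2\xi(t-Z)}+1/\xi)$, and so $W_+(t)=G(t,Z)x_++O(1/\xi)$. Inserting both estimates in the integral gives $2\xi W_-(0)\to B_2(0)w$, where $w=(w_1,w_2)^\tr=G(0,Z)x_+$. By \eqref{tract}, with all coefficients taken at the surface,
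\[
   LW(0)\to\big(2\mu w_1,\ w_2-\mu(\alpha w_2-\beta\mu'w_1)\big)^\tr .
\]
This equals $E(Z)x_+$, because $1-\mu\alpha=\mu\beta$.
\end{proof}

The \emph{P} and \emph{S} plane waves become parallel as $\xi\to+\infty$, so we also record the combinations in which their leading terms cancel. By \eqref{Y0}, uniformly on $[-H,0]$,
\begin{equation}\label{plus}
\begin{aligned}
   e^{-\xi Z}\,Y_S^0(Z,s)/(2\xi)&\to(1,0,0,0)^\tr,\\
   e^{-\xi Z}\big(Y_P^0(Z,p)+Y_S^0(Z,s)\big)&\to-2\omega^2(\beta_0Z,1,0,0)^\tr,
\end{aligned}
\end{equation}
and
\begin{equation}\label{minus}
\begin{aligned}
   e^{\xi Z}\,Y_S^0(Z,-s)/(2\xi)&\to(0,0,-1,0)^\tr,\\
   e^{\xi Z}\big(Y_P^0(Z,-p)-Y_S^0(Z,-s)\big)&\to2\omega^2(0,0,\beta_0Z,1)^\tr .
\end{aligned}
\end{equation}
Write $E=E(-H)$, and let $e_1,e_2$ be the standard basis of $\C^2$. Lemma~\ref{l-limit} and \eqref{plus} at $Z=-H$ give
\begin{equation}\label{tauplus}
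   \frac{\ttau_S(s)}{2\xi}\to Ee_1,\qquad
   \ttau_P(p)+\ttau_S(s)\to-2\omega^2E(e_2-\beta_0He_1).
\end{equation}
Taking the determinant, we obtain
\begin{equation}\label{phys}
   D(p,s)\sim-2\omega^2\delta\,\xi^2,\qquad \xi\to+\infty .
\end{equation}
Since $\cR$ is connected, it follows that $F\not\equiv0$ for every medium.

The growth on the other three sheets depends on the bottom of the slab.

\begin{lemma}\label{l-example}
Suppose that $\mu''$ has no zeros in some interval $(-H,-H+\eta_0)$, and that
\[
   \frac{\mu'}{\mu''}\to0,\qquad \frac{\lambda-\lambda_0}{\mu''}\to\kappa\in\R\setminus\{0\}
   \qquad\text{as } Z\downarrow-H .
\]
Then $\rho(\cP)=2H$, $\rho(d_j)=4H$ and $\rho(F)=8H$. If also $G_{12}(0,-H)\ne0$, then $\rho(\gamma_j)=2H$ for all $j$.
\end{lemma}

\begin{proof}
Near $-H$ the function $|\mu'|$ is increasing, so $\mu-\mu_0=O(\mu')=o(\mu'')$. Therefore $B-B^0=\mu''(B^*+o(1))$ as $Z\downarrow-H$, where the constant matrix $B^*$ has the upper right block
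\[
   B_2^*=\begin{pmatrix}0&\kappa_1\\1&0\end{pmatrix},\qquad \kappa_1=-\frac{\kappa}{2\sigma_0^2}\ne0 .
\]
Put $I=\int_{-H}^0\mu''(Z)e^{-2\xi Z}dZ$. Since $\mu''$ has a fixed sign near $-H$, we have $|I|=e^{2H\xi+o(\xi)}$.

Let $Y^0$ be a combination of plane waves with $e^{\xi Z}Y^0(Z)\to(0,x(Z))\in\C^2\times\C^2$, as in \eqref{minus}. Let $Y$ be the solution of \eqref{Dirac} that equals $Y^0$ below the slab. Duhamel's formula reads
\[
   LY(0)=LY^0(0)+\int_{-H}^0\big(e^{\xi Z}L\,T(0,Z)\big)\,(B-B^0)\,\big(e^{\xi Z}Y^0\big)\,e^{-2\xi Z}\,dZ .
\]
For each small $\eta>0$, the first term and the integral over $[-H+\eta,0]$ are $O(\xi e^{2(H-\eta)\xi})=o(I)$ by Lemma~\ref{l-Gron}. On $[-H,-H+\eta]$ we use Lemma~\ref{l-limit}. Letting $\xi\to+\infty$ and then $\eta\to0$, we get $LY(0)/I\to EB_2^*\,x(-H)$. Thus \eqref{minus} yields
\begin{equation}\label{tauminus}
   \frac{\ttau_S(-s)}{2\xi I}\to-Ee_2,\qquad
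   \frac{\ttau_P(-p)-\ttau_S(-s)}{I}\to2\omega^2E(\kappa_1e_1-\beta_0He_2).
\end{equation}
Taking determinants in \eqref{tauplus} and \eqref{tauminus}, we find
\[
   D(p,-s)\sim D(-p,s)\sim p\,\cP\sim-2\delta\,\xi^3I,\qquad
   D(-p,-s)\sim2\omega^2\kappa_1\delta\,\xi^2I^2 .
\]
Together with \eqref{phys}, this gives $\rho(\cP)=2H$ and $\rho(F)=8H$. Each of $4d_1$, $4q_Pd_2$, $4q_Sd_3$, $4q_Pq_Sd_4$ is a signed sum of the four branches of $\Delta$. The branch $\ii D(-p,-s)$ dominates, so $\rho(d_j)=4H$.

If $G_{12}(0,-H)\ne0$, the first component of $Ee_2$ is nonzero. By \eqref{tauminus}, both $\tau_P(-p)$ and $\tau_S(-s)$ then have $|b-a|\asymp\xi^2|I|$ and $b+a=O(\xi I)$. So all their components have size $\xi^2|I|$. Since $\tau_P(p)$ and $\tau_S(s)$ are $O(\xi^2)$, we get $\rho(\gamma_j)=2H$.
\end{proof}

\begin{theorem}[Exact types]\label{th-exact}
Let $\cM_*$ be the set of media for which, for all $j$,
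\[
   \gamma_j(-\ii z),\ \cP(-\ii z),\ \cS(-\ii z)\in Cart_{2H},\qquad
   d_j(-\ii z)\in Cart_{4H},\qquad F(-\ii z)\in Cart_{8H}.
\]
Then $\cM_*$ is a dense $G_\delta$ subset of $\cM$, and it contains $C^\infty$ media. If a line segment in $\cM$ meets $\cM_*$, then all but countably many of its points lie in $\cM_*$.
\end{theorem}

\begin{proof}
Let $\chi(Z)=e^{-1/(Z+H)}$ for $Z>-H$ and $\chi=0$ otherwise. For small $\varepsilon>0$, the medium $\lambda=\lambda_0+\varepsilon\chi''$, $\mu=\mu_0+\varepsilon\chi$ satisfies the hypotheses of Lemma~\ref{l-example} with $\kappa=1$. Moreover $G_{12}(0,-H)\to\beta_0H\neq0$ as $\varepsilon\to0$. So this medium is in $\cM_*$ for small $\varepsilon$.

Let $f$ be one of the listed functions, let $\rho$ be its index in Theorem~\ref{th-Cart}, and let $c\in[0,\rho)$ be rational. Then $\cM_*$ is the intersection of the countably many sets $O_{f,c}=\{(\lambda,\mu)\in\cM:\rho(f)>c\}$. By (B), a medium is in $O_{f,c}$ if and only if
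\[
   \ell_\phi:=\int_\R f(\ii x)\widehat\phi(x)\,dx\ne0
   \qquad\text{for some }\phi\in C_c^\infty(\R\setminus[-c,c]).
\]
The values of $f$ depend continuously on the medium, and the constant in \eqref{key} is locally uniform. Hence $\ell_\phi$ is continuous on $\cM$, and $O_{f,c}$ is open.

Along a segment with parameter $t\in[0,1]$, the coefficients in \eqref{Dirac} and \eqref{tract} extend holomorphically to a complex neighborhood of $[0,1]$. Lemma~\ref{l-Gron} does not require $B$ to be real, so \eqref{key} holds there locally uniformly. Hence $\ell_\phi$ is holomorphic in $t$. If the segment meets $O_{f,c}$, then some $\ell_\phi$ is not identically zero, and all but finitely many points of the segment lie in $O_{f,c}$. This proves the last assertion. Density follows by joining any medium to the example above.
\end{proof}

\subsection{Distribution of the wavenumber resonances}

For the forbidden domain we use the classical formal series solutions \cite{Birkhoff}.

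\begin{lemma}\label{l-WKB}
Let $\lambda,\mu\in C^{n+2}((-\infty,0])$. As $|\xi|\to\infty$ in $\C$, each of $\tau_P(\pm p)$, $\tau_S(\pm s)$ has the form
\[
   \xi^2\Big(Q(1/\xi)+O\big(|\xi|^{-n}\max\{1,e^{\mp2H\Re\xi}\}\big)\Big),
\]
where $Q$ is a polynomial with coefficients in $\R^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-conj}(i) it suffices to treat the upper sign. Let $Y$ be the Jost solution in question. For $Z\le-H$, \eqref{Y0} shows that $\xi^{-1}e^{-\xi Z}Y(Z)$ is holomorphic at $\xi=\infty$. Its expansion $\sum_{j\ge0}X_j(Z)\xi^{-j}$ has real coefficients $X_j=(X_j^+,X_j^-)$. By \eqref{Dirac},
\[
   X_0^-=0,\qquad (X_j^+)'=B_1X_j^++B_2X_j^-,\qquad
   2X_{j+1}^-=B_2X_j^++B_1X_j^--(X_j^-)' .
\]
We use these equations to continue $X_0,\dots,X_n$ through the slab. Since $B\in C^n$, we get real functions $X_j\in C^{n+1-j}$. The sum $e^{\xi Z}\sum_{j\le n}X_j\xi^{-j}$ solves \eqref{Dirac} up to $O(|\xi|^{-n}e^{Z\Re\xi})$, and at $Z=-H$ it agrees with $\xi^{-1}Y$ to the same order. By Duhamel's formula and Lemma~\ref{l-Gron}, the two differ at $Z=0$ by $O(|\xi|^{-n}\max\{1,e^{-2H\Re\xi}\})$. Now apply \eqref{tract}.
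\end{proof}

\begin{corollary}\label{c-dist}
Every medium satisfies \eqref{sum} and \eqref{Weyl}. For media in $\cM_*$, and for those in Lemma~\ref{l-example}, we have $\cN(r,F)\sim16Hr/\pi$. If $\lambda,\mu\in C^N((-\infty,0])$ with $N\ge5$, then \eqref{forb} holds for all but finitely many zeros of $F$.
\end{corollary}

\begin{proof}
Since $F\not\equiv0$, the first two assertions follow from (A), Theorem~\ref{th-Cart}, Lemma~\ref{l-example} and the definition of $\cM_*$.

For the third, let $\xi\to\infty$ in the region $\Sigma=\{2H|\Re\xi|\le(N-5)\log|\xi|\}$. Apply Lemma~\ref{l-WKB} with $n=N-2$. In $\Sigma$ its error terms are $O(|\xi|^{-3})$. Hence each of $D(p,s)$ and $p\,\cP$ equals a real polynomial in $\xi$ plus $O(|\xi|)$.

For $D(p,s)$ the same formula also holds on the positive real axis, where \eqref{phys} identifies the leading term of the polynomial. Thus $D(p,s)\sim A\xi^2$ in $\Sigma$, with $A=-2\omega^2\delta\neq0$. Since $\Sigma=-\Sigma$, Lemma~\ref{l-conj}(i) gives $D(-p,-s)\sim A\xi^2$ as well. The quotient $p\,\cP/\xi^2$ tends either to infinity or to a real limit. By \eqref{Pluecker},
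\[
   \xi^{-4}D(p,-s)\,D(-p,s)=A^2+o(1)+\frac sp\Big(\frac{p\,\cP}{\xi^2}\Big)^2 ,
\]
which tends either to infinity or to a limit at least $A^2$. So none of the four factors of $F$ vanishes for large $\xi\in\Sigma$.
\end{proof}

For $N\ge9$, \eqref{forb} gives $|\xi_n|^{16}\le Ce^{8H|\Re\xi_n|}$ for all zeros. This implies the bound of \cite{dHI}, which has a polynomial of degree $14$ on the left. It also shows that, for each $A_0>0$, the region $0>\Re\xi\ge-A_0-\frac7{4H}\log|\Im\xi|$ contains only finitely many resonances.

\section{Discussion}

In the variables of Lemma~\ref{l-Dirac} the wavenumber multiplies a constant Hermitian matrix. The two quasimomenta enter only through the initial data \eqref{Y0}. This is why the single estimate \eqref{key} holds on the whole Riemann surface. The same argument works for $\lambda\in C^0$ and $\mu\in C^2$, since it needs only that $B$ is continuous.

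Remark~\ref{r-counter} shows that the thickness of the slab does not determine the density of the resonances, in contrast with the scalar Schr\"odinger case. Lemma~\ref{l-example} gives an explicit sufficient condition for the maximal density, and Theorem~\ref{th-exact} shows that this density is generic. We have not characterized the exceptional media.

\end{document}
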